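# Limit sets and limit spaces of Blaschke products under non-elliptic disc automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallardo-Gutiérrez, Gorkin and Suárez determined the subspaces of $H^p$ spanned by the limit points of the orbit of a thin Blaschke product under a non-elliptic automorphism. We remove the thinness hypothesis and determine these subspaces for arbitrary Blaschke products, for interpolating Blaschke products, and for products of $N$ thin ones. We also determine the sets of norm limit points themselves, with the optimal interpolation constant. For hyperbolic automorphisms we determine the sets of locally uniform limit points as well.

## 1. Introduction

Throughout, $\varphi$ is a hyperbolic or parabolic automorphism of $\mathbb D$ with iterates $\varphi_n$ ($n\in\mathbb Z$), $Tf=f\circ\varphi$, and $1\le p<\infty$. A set $E$ of functions is *invariant* if $TE=E$. Its closed linear span in $H^p$ is $[E]$, and "spanned" always refers to the closed span. We write $\mathcal K_\Theta=H^2\ominus\Theta H^2$ for the model space of an inner function $\Theta$.

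Let $\mathcal S$ be the closed unit ball of $H^\infty$ with the topology of locally uniform convergence. It is compact, with metric $d(f,g)=\max_{|z|\le1/2}|f-g|$. For $f\in H^\infty$, let

- $L(f)$ be the set of locally uniform subsequential limits of $(T^nf)_{n\ge0}$;
- $\Lambda(f)$ be the set of its subsequential limits in $H^p$ norm, which does not depend on $p$.

Both sets are invariant.

Put $Df(z)=(1-|z|^2)|f'(z)|$. For a Blaschke product $B$ and for $g\in H^\infty$, let
$$\delta(B)=\inf\{DB(z):B(z)=0\},\qquad \eta(g)=\inf_{\mathbb D}\,(|g|+Dg).$$
Thus $B$ is interpolating when $\delta(B)>0$. It is thin when its zeros are simple and $DB\to1$ along them; we allow finite zero sets. Unimodular constants count as Blaschke products with $\delta=1$. We set $\delta(u)=0$ if $u$ is inner but not a Blaschke product. For a set $E$ of inner functions, $\delta(E)=\inf_{u\in E}\delta(u)$, with $\delta(\emptyset)=1$.

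### Previous results

The best classification I know is the following.

**Theorem** (Gallardo-Gutiérrez, Gorkin, Suárez [7]). *If $B$ is thin, then $L(B)=\Lambda(B)$ consists of Blaschke products of degree at most one. The subspaces $[\Lambda(B)]\subset H^2$ with $B$ thin are exactly $H^2$ and the spaces $\mathcal K_{zb}$, where $b$ is a Blaschke product with simple zeros and an eigenfunction of $T$.*

Other work realizes particular limit behaviour. There are universal Blaschke products, with $L(B)=\mathcal S$ [3, 9]; see [11] for a recent disjoint version. There are cyclic interpolating Blaschke products [6]. Radial cluster sets are prescribed in [4], and certain ones are realized by interpolating products in [10]. Invariant model spaces and inner eigenfunctions are studied in [12, 7, 1]. I know of no classification of limit sets or their spans beyond the thin case.

### New results

**Theorem A (limit spaces).** *Let $M$ be a closed subspace of $H^p$.*

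1. *$M=[\Lambda(B)]$ for some Blaschke product $B$ if and only if $M$ is invariant and spanned by inner functions.*
2. *$M=[\Lambda(B)]$ for some interpolating $B$ if and only if $M$ is invariant and spanned by a set $E_0$ of inner functions with $\delta(E_0)>0$. For any $\varepsilon>0$ one can then take $\delta(B)>\delta(E_0)-\varepsilon$.*
3. *$M=[\Lambda(B)]$ for some product $B$ of $N$ thin Blaschke products if and only if $M$ is nonzero, invariant, and spanned by Blaschke products of degree at most $N$.*
4. *$M=[L(B)]$ for some Blaschke product $B$ if and only if $M$ is invariant and $M\cap H^\infty$ is dense in $M$.*
5. *In (4), $B$ can be taken interpolating if and only if $M$ also contains a function $bF$, with $b$ an interpolating Blaschke product and $F$ invertible in $H^\infty$. If $1\in M$, then $\delta(B)$ can be taken arbitrarily close to $1$.*

The classification in [7] is the case $N=1$ of (3). Parts (1) and (2) come from an exact description of the limit sets.

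**Theorem B (norm limit sets).** *A set $E\subset H^p$ equals $\Lambda(B)$ for some Blaschke product $B$ if and only if it is a closed invariant set of inner functions, possibly empty. For every such $E$,*
$$\sup\{\delta(B):\Lambda(B)=E\}=\delta(E).$$
*In particular, $B$ can be taken interpolating exactly when $\delta(E)>0$.*

**Corollary C (model spaces).** *Let $p=2$ and $\mathcal K_\Theta\ne\{0\}$. Then $\mathcal K_\Theta=[\Lambda(B)]$ for some Blaschke product $B$ if and only if $\Theta=z\theta$ with $\theta$ an inner eigenfunction of $T$. Here $B$ can be taken interpolating if and only if $\theta$ is a Blaschke product with simple zeros. In contrast, for every inner eigenfunction $\theta$ we have $\mathcal K_{z\theta}=[L(B)]$ for Blaschke products with $\delta(B)$ arbitrarily close to $1$.*

A compact invariant set $K\subset\mathcal S$ is *chain transitive* if for all $g,g'\in K$ and $\varepsilon>0$ there are $g=g_0,\dots,g_m=g'$ in $K$, $m\ge1$, with $d(Tg_i,g_{i+1})<\varepsilon$.

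**Theorem D (locally uniform limit sets).** *Let $\varphi$ be hyperbolic. A set $K\subset\mathcal S$ equals $L(B)$ for some Blaschke product $B$ if and only if it is nonempty, compact, invariant and chain transitive. One can take $B$ interpolating if and only if, in addition, $\inf_{g\in K}\eta(g)>0$.*

I do not know whether Theorem D holds for parabolic maps. The other results cover both types.

Describing limit sets by chains follows Bowen [5] and the theory of limit sets of subharmonic functions [2]. Gliding humps, peak functions and the replacement of boundary mass by nearby zeros are classical devices. Products of far-apart translates are used in [6, 7, 9]. The task here is to control all limit points and the interpolation constant at the same time.

## 2. Preliminaries

For an automorphism $\psi$ we have $D(f\circ\psi)=(Df)\circ\psi$, so $\delta$ and $\eta$ are Möbius invariant. After a conjugation we may assume that the attracting fixed point of $\varphi$ is $1$, and that the attracting fixed point $\tau$ of $\varphi^{-1}$ is $-1$ (hyperbolic case) or $1$ (parabolic case). Then $\varphi_{-n}\to\tau$ uniformly on compact subsets of $\overline{\mathbb D}\setminus\{1\}$, and the discs
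$$\Delta_n=\varphi_n(\{|z|\le 1/2\}),\qquad n\ge0,$$
shrink to $1$. For $f,g\in H^\infty$, write $f\sim g$ if $\max_{\Delta_n}|f-g|\to0$. This implies $L(f)=L(g)$.

**Lemma 1.**

(a) *If $f_n\to f$ in $\mathcal S$, then $f_n\to f$ weakly in $H^p$, and in norm if $f$ is inner. Hence $M\cap\mathcal S$ is compact for every closed subspace $M\subset H^p$, and for inner $B$ the set $\Lambda(B)$ consists exactly of the inner functions in $L(B)$.*

(b) *Suppose $g=\beta\Phi$, where $\beta,\Phi\in\mathcal S$, $\Phi$ has no zeros, and $\eta(g)\ge\eta_0>0$. Then $|\Phi|\ge c(\eta_0)>0$.*

(c) *$\eta(g)>0$ if and only if $g=bF$ with $b$ interpolating and $F$ invertible in $H^\infty$.*

(d) *If $\delta(B_n)\ge\delta_0>0$ and $B_n\to u$ in $\mathcal S$ with $u$ inner, then $\delta(u)\ge\delta_0$.*

*Proof.* (a) The Fourier coefficients converge, so $f_n\to f$ weak-star in $L^\infty$, hence weakly in $L^p$. If $f$ is inner, then $\|f_n-f\|_2^2\le2-2\operatorname{Re}\langle f_n,f\rangle\to0$. All the $H^p$ norms define the same topology on $\mathcal S$, and norm limits of inner functions are inner.

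(b) The Schwarz–Pick lemma gives $D\beta\le1$ and $D\Phi\le2|\Phi|\log(1/|\Phi|)$. Thus $\eta_0\le2|\Phi|(1+\log(1/|\Phi|))$.

(c) We use Hoffman's lemma [8, Ch. X, Lemma 1.4]: if $\delta(b)\ge\delta_0>0$, there is $r=r(\delta_0)>0$ such that $b$ maps each component of $\{|b|<r\}$ conformally onto $\{|w|<r\}$. The Schwarz–Pick lemma for the inverse maps gives $Db\ge3r/4$ where $|b|\le r/2$. Hence
$$\eta(b)\ge r(\delta_0)/2. \tag{1}$$
If $g=bF$ with $F$ invertible, then $|b|+Db\le2\|1/F\|_\infty(|g|+Dg)$, so $\eta(g)>0$.

Conversely, let $g\in\mathcal S$ with $\eta(g)>0$, and let $b$ be its Blaschke factor. At the zeros, $Db\ge Dg\ge\eta(g)$. By (b), $g/b$ is invertible.

(d) By (1), $\eta(u)>0$, so $u$ is a Blaschke product by (c). By Hurwitz's theorem, each zero of $u$ is a limit of zeros of the $B_n$. Therefore $Du\ge\delta_0$ there. ∎

## 3. Replacing a function by a Blaschke product

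Let $m$ be normalized Lebesgue measure on $\mathbb T$. For a finite positive measure $\mu$ on $\mathbb T$, put
$$F_\mu(z)=\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\Big).$$
The normalized Blaschke factor with zero $r\zeta$ satisfies
$$\frac{r-\bar\zeta z}{1-r\bar\zeta z}=1-(1-r)\frac{\zeta+z}{\zeta-rz}. \tag{2}$$

**Lemma 2.** *Let $\mu$ be supported on a nondegenerate closed arc $I$. There are finite Blaschke products $C_N$, positive at $0$, whose zeros approach $I$ uniformly and which converge to $F_\mu$ uniformly on compact subsets of $\overline{\mathbb D}\setminus I$. If $\mu\le Am$ with $A>0$, one can take $\delta(C_N)\ge e^{-A}$.*

*Proof.* Suppose first that $\mu\le Am$. Put $r=e^{-A/N}$ and
$$l_k=\Big\lfloor \tfrac NA\,\mu\{e^{it}:0<t\le2\pi k/N\}\Big\rfloor,\qquad 0\le k\le N.$$
Then $l_k-l_{k-1}\in\{0,1\}$. Select $\zeta_k=e^{2\pi ik/N}$ when this difference is $1$, and let $C_N$ be the product of the factors (2) over the selected points.

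These points lie within $2\pi/N$ of $I$. The measure giving each of them mass $A/N$ tends weak-star to $\mu$, since the distribution functions differ by at most $2A/N$. On a compact set disjoint from $I$, each factor equals
$$\exp\Big(-\frac AN\,\frac{\zeta_k+z}{\zeta_k-z}+O(N^{-2})\Big).$$
So $C_N\to F_\mu$ uniformly there. Since $C_N$ divides $(r^N-z^N)/(1-r^Nz^N)$,
$$\delta(C_N)\ge\frac{N(1-r^2)r^{N-1}}{1-r^{2N}}\ge r^{N-1}\ge e^{-A}.$$

A general $\mu$ is a weak-star limit of measures on $I$ with bounded densities, and a diagonal argument applies. ∎

**Proposition 3.**

(a) *If $f\in H^\infty$ and $\limsup_{z\to1}|f(z)|\le1$, there is a Blaschke product $B\sim f$.*

(b) *Let $f=bF$, where $b$ is interpolating, $\big|\log|F|\big|\le a$ for some $a>0$, and $\limsup_{z\to1}|F(z)|\le1$. Then there is a Blaschke product $B\sim f$ with $\delta(B)\ge e^{-27a}\delta(b)$.*

*Proof.* **Step 1: reduction to the unit ball.** Let $v=\log^+|F|$ in case (b). In case (a), let $v=\log^+|f|$ and let $a>0$ be a bound for $v$. In both cases $v(z)\to0$ as $z\to1$. So for $j\ge1$ there is an integer $l_j\ge1$ with $|(1+z)/2|^{l_j}\le1/2$ wherever $v(z)>2^{-j}a$. The function
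$$G(z)=4a\sum_{j\ge1}2^{-j}\Big(1-\Big(\frac{1+z}2\Big)^{l_j}\Big)$$
is in the disc algebra and vanishes at $1$.

All its terms have nonnegative real part. Where $2^{-j}a<v\le2^{1-j}a$, the $j$-th term has real part at least $v$. Hence $v\le\operatorname{Re}G\le8a$. Replacing $f$ by $fe^{-G}\sim f$, we may assume $f\in\mathcal S$.

Unless $f=0$, we can now write $f=bF_\mu$ with $b$ a Blaschke product. In case (b), $\mu\le Am$ with $A=9a$.

**Step 2: removing mass at $1$.** If $f=0$ or $\mu(\{1\})>0$, then $f(r)=o((1-r)^2)$ as $r\uparrow1$. This occurs only in case (a). We then replace $f$ by
$$\tilde f=\tfrac14\big((1+z)^2f+(1-z)^2\big)\in\mathcal S.$$
We have $\tilde f\sim f$ and $\tilde f(r)/(1-r)^2\to1/4$. So we may assume $f\ne0$ and $\mu(\{1\})=0$.

**Step 3: discarding zeros in case (b).** The set $X=\{1\}\cup\bigcup_{n\ge0}\Delta_n$ is compact and meets $\mathbb T$ only at $1$. For $j\ge0$, let $Z_j$ be the set of zeros of $b$ with $2^{-j}<|z-1|\le2^{1-j}$.

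Apart from finitely many points, $Z_j$ is at positive distance from $X$. By (2), the normalized Blaschke product over a suitable cofinite subset of $Z_j$ is continuous on $X$ and within $2^{-j-1}$ of $1$ there. The product of these over $j$ is a divisor of $b$ that is continuous on $X$ and unimodular at $1$.

Replace this divisor by its value at $1$. This preserves the $\sim$-class of $f$ and does not decrease $\delta(b)$. So in case (b) we may assume that the zeros of $b$ accumulate only at $1$, and we add them to $X$. In both cases $X$ is compact and $X\cap\mathbb T=\{1\}$.

**Step 4: discretizing $\mu$.** Partition $\mathbb T\setminus\{1\}$ into nondegenerate arcs $I_1,I_2,\dots$ whose closures omit $1$, and let $\mu_j=\mu|_{I_j}$. Fix summable $\epsilon_j\in(0,1)$, with $\prod(1-\epsilon_j)\ge e^{-A}$ in case (b). By Lemma 2, choose successively finite Blaschke products $C_j$, positive at $0$, such that
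$$|C_j/F_{\mu_j}-1|\le\epsilon_j\quad\text{on $X$ and at the zeros of }C_1\cdots C_{j-1}.$$
In case (b) we also require
$$\delta(C_j)\ge e^{-A},\qquad |bC_1\cdots C_{j-1}|\ge1-\epsilon_j\ \text{ at the zeros of }C_j.$$
This is possible because $bC_1\cdots C_{j-1}$ is continuous on $\overline{\mathbb D}\setminus\{1\}$ and unimodular on $\overline{I_j}$.

Since $0\in X$, we have $\prod C_j(0)>0$, so $C=\prod C_j$ is a Blaschke product. The product $R=\prod(C_j/F_{\mu_j})$ converges uniformly on $X$. It is continuous there, $|R(1)|=1$, and $R=C/F_\mu$ on $X\cap\mathbb D$. Hence $B=\overline{R(1)}\,bC$ satisfies $B\sim f$.

In case (b), $|F_\mu|\ge e^{-A}$. At a zero of $b$, therefore, $DB=|C|\,Db\ge e^{-2A}\delta(b)$. At a zero of $C_j$,
$$DB\ge(1-\epsilon_j)\,e^{-A}\prod_{i>j}(1-\epsilon_i)|F_{\mu_i}|\ge e^{-3A}.$$
Thus $\delta(B)\ge e^{-27a}\delta(b)$. ∎

## 4. A gliding hump construction

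Fix $0<\varepsilon<1$ and put $\varepsilon_k=2^{-k}\varepsilon$.

**Lemma 4.** *Let $\mathcal F_1,\mathcal F_2,\dots$ be finite subsets of the disc algebra, and let $\mathcal N\subset\mathbb N$ be infinite. There are $n_1<n_2<\cdots$ in $\mathcal N$ and open sets $W_k$ covering $\mathbb D$, each at positive distance from $1$, such that:*

(i) *$\Delta_{n_k}\subset W_k$, and every $\Delta_n$ lies in some $W_{k(n)}$, where $k(n)\to\infty$;*

(ii) *for every choice of $v_j\in\mathcal F_j$,*
$$\sum_{j<k}|T^{-n_j}v_j-v_j(1)|+\sum_{j>k}|T^{-n_j}v_j-v_j(\tau)|\le\varepsilon_k\quad\text{on }W_k,$$
*and the series converges uniformly there.*

*Proof.* Put $s_0=3$. Given $s_{k-1}$, make three choices.

- Choose $0<r_k<s_{k-1}/2$ so that no $\Delta_n$ meets both $\{|z-1|\le r_k\}$ and $\{|z-1|\ge s_{k-1}\}$. This is possible because only finitely many $\Delta_n$ meet the second set.
- Choose $n_k\in\mathcal N$, larger than its predecessors, so that $\Delta_{n_k}\subset\{|z-1|<r_k\}$ and $|T^{-n_k}v-v(\tau)|\le4^{-k}\varepsilon$ on $\{|z-1|\ge r_k\}$ for $v\in\mathcal F_k$.
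- Choose $0<s_k<\operatorname{dist}(1,\Delta_{n_k})$ so that $|T^{-n_j}v-v(1)|\le4^{-k-1}\varepsilon$ on $\{|z-1|<s_k\}$ for $j\le k$ and $v\in\mathcal F_j$.

Let $W_k=\{z\in\mathbb D:r_{k+1}<|z-1|<s_{k-1}\}$. For (i), take $k(n)$ to be the least $k$ such that $\Delta_n$ meets $\{|z-1|\ge s_k\}$. The sum in (ii) is at most $k4^{-k}\varepsilon\le\varepsilon_k$. ∎

**Lemma 5.** *In Lemma 4, suppose $b_k\in\mathcal F_k$ are finite Blaschke products with $b_k(\tau)=1$. Put $\gamma_k=\prod_{j<k}b_j(1)$. Then $b=\prod_jT^{-n_j}b_j$ is a Blaschke product, and*
$$|b-\gamma_kT^{-n_k}b_k|\le\varepsilon_k\quad\text{on }W_k.$$
*Each zero of $b$ in $W_k$ is a zero of $T^{-n_k}b_k$, and $Db\ge(1-\varepsilon_k)\delta(b_k)$ at such a zero.*

*Proof.* By (ii), the product over $j\ne k$ converges uniformly on $W_k$ and is within $\varepsilon_k$ of $\gamma_k$ there. A convergent product of finite Blaschke products that is not identically zero is a Blaschke product. All the assertions follow. ∎

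We also need nearly real bump functions. Map $\mathbb D$ conformally onto the rectangle
$$0<\operatorname{Re}w<1+\varepsilon_k,\qquad|\operatorname{Im}w|<\varepsilon_k,$$
sending $0$ to $1$ and the boundary point $1$ to $0$. Let $h_k$ be this map evaluated at $z^2$. Then $h_k$ is in the disc algebra, $h_k(0)=1$, and $h_k(1)=h_k(\tau)=0$. By the open mapping theorem:

> (H) Every locally uniform limit of functions $T^{l_i}h_{k_i}$, with $l_i\in\mathbb Z$ and $k_i\to\infty$, is a constant in $[0,1]$. In particular, $h_k\to1$ locally uniformly.

**Proposition 6.** *Let $K\subset\mathcal S$ be nonempty, compact and invariant, with $tK\subset K$ for $0\le t\le1$. Let $\mathcal N\subset\mathbb N$ be infinite. There is a Blaschke product $B$ with $L(B)=K$ such that each element of $K$ is a limit of $T^nB$ along a subsequence of $\mathcal N$.*

*Proof.* Take a sequence $g_k\in K$ having every point of $K$ as a subsequential limit. Apply Lemma 4 with $\mathcal F_k=\{h_k\}$, and put
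$$f=\sum_kT^{-n_k}(h_kg_k).$$
On $W_k$, $f$ differs from its $k$-th term by at most $\varepsilon_k$, so $|f|\le1+3\varepsilon_k$ there. Proposition 3(a) gives a Blaschke product $B\sim f$.

For $k=k(n)$ we have $d\big(T^nf,T^{n-n_k}(h_kg_k)\big)\le\varepsilon_k$. By (H), every element of $L(f)$ has the form $tg$ with $t\in[0,1]$ and $g\in K$. Also $d(T^{n_k}f,g_k)\to0$, which gives the reverse inclusion and the last assertion. ∎

## 5. Proofs of Theorems A and B

### Proof of Theorem B

The set $\Lambda(B)$ is closed, invariant and consists of inner functions. Lemma 1(d) gives $\delta(\Lambda(B))\ge\delta(B)$.

Conversely, let $E$ be a closed invariant set of inner functions. If $E=\emptyset$, apply Proposition 3(b) to the constant $e^{-\varepsilon}$. This gives $\Lambda(B)=\emptyset$ and $\delta(B)\ge e^{-27\varepsilon}$, as required.

Let $E\ne\emptyset$, and let $\overline E$ be its closure in $\mathcal S$. By Lemma 1(a), the inner functions in $\overline E$ are exactly the elements of $E$. The same is then true of
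$$K=\{tg:0\le t\le1,\ g\in\overline E\}.$$
Proposition 6 gives $B$ with $L(B)=K$, hence $\Lambda(B)=E$.

It remains to make $\delta(B)$ close to $\delta(E)$ when $\delta(E)>0$. We multiply translates of truncations of elements of $E$. An outer factor then lowers the modulus slightly between the translates, which prevents unwanted inner limits.

**Construction.** Take $u_k\in E$ having every point of $E$ as a subsequential limit. Choose $N_k$ so that $|T^lh_k(0)|\le1/2$ for $|l|>N_k$. Then choose a finite partial product $v_k$ of $u_k$, including its unimodular constant, such that
$$d(T^lv_k,T^lu_k)\le1/k\qquad(|l|\le N_k). \tag{3}$$
Put $b_k=v_k/v_k(\tau)$, so that $\delta(b_k)\ge\delta(E)$. Apply Lemmas 4 and 5 with $\mathcal F_k=\{h_k,b_k\}$. The resulting product $b$ satisfies $\delta(b)\ge(1-\varepsilon)\delta(E)$.

Choose $\omega_k\in[-\pi,\pi]$ with $\gamma_ke^{i\omega_k}=v_k(\tau)$, and set
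$$F=\exp\Big(-\varepsilon+\sum_j(\varepsilon+i\omega_j)T^{-n_j}h_j\Big),\qquad f=bF.$$
On $W_k$, the terms with $j\ne k$ contribute at most $5\varepsilon_k$ in absolute value. Therefore
$$-\varepsilon-10\varepsilon_k\le\log|F|\le10\varepsilon_k\quad\text{on }W_k.$$
Proposition 3(b), with $a=6\varepsilon$, gives $B\sim f$ with
$$\delta(B)\ge e^{-162\varepsilon}(1-\varepsilon)\,\delta(E).$$
Since $\varepsilon$ is arbitrary, it suffices to show that the inner functions in $L(f)$ are exactly those in $E$.

**The limit points.** On $W_k$ we have $f=T^{-n_k}f_k+O(\varepsilon_k)$, where
$$f_k=v_k\exp\big(-(\varepsilon+i\omega_k)(1-h_k)\big).$$
By (H) and (3), $d(T^{n_k}f,u_k)\to0$. So $E\subset L(f)$.

Now let $T^nf\to u$ along a subsequence, with $u$ inner. Write $k=k(n)$ and $l=n-n_k$, so that $T^lf_k\to u$. Pass to a further subsequence along which
$$T^lh_k\to t\in[0,1],\qquad T^lv_k\to v\in\mathcal S,\qquad \omega_k\to\omega.$$
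Then $u=ve^{-(\varepsilon+i\omega)(1-t)}$, so $|u|\le e^{-\varepsilon(1-t)}$. Since $u$ is inner, $t=1$. By the choice of $N_k$, this forces $|l|\le N_k$ eventually. By (3), $u=v=\lim T^lu_k\in\overline E$, and hence $u\in E$. ∎

### Proof of Theorem A

**(1) and (2).** Necessity follows from Theorem B. Conversely, suppose $M=[E_0]$ is invariant, with $E_0$ a set of inner functions. Let $E$ be the norm closure of $\bigcup_{n\in\mathbb Z}T^nE_0$. Then $[E]=M$, and $\delta(E)=\delta(E_0)$ by Lemma 1(d). Apply Theorem B.

**(3).** Let $B$ be a product of $N$ thin factors. By the first assertion of the theorem quoted from [7], $L(B)$ consists of Blaschke products of degree at most $N$. Thus $\Lambda(B)=L(B)\ne\emptyset$, which proves necessity.

Conversely, let $E$ be the set of Blaschke products of degree at most $N$ in $M$. Take $u_k\in E$ having every point of $E$ as a subsequential limit. Write
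$$b_k=u_k/u_k(\tau)=b_{k,1}\cdots b_{k,N},$$
where each $b_{k,i}$ is a Blaschke product of degree at most one with $b_{k,i}(\tau)=1$. Use $\mathcal F_k=\{b_k,b_{k,1},\dots,b_{k,N}\}$ in Lemma 4.

By Lemma 5, each product $\prod_kT^{-n_k}b_{k,i}$ has at most one zero in $W_k$, and $D\ge1-\varepsilon_k$ at that zero. So these $N$ products are thin. Their product $b$ satisfies
$$d(T^nb,M\cap\mathcal S)\le\varepsilon_{k(n)},\qquad d(T^{n_k}b,\gamma_kb_k)\le\varepsilon_k.$$
Hence $\Lambda(b)=L(b)$ lies in $M$ and contains a unimodular multiple of each element of $E$.

**(4).** Necessity is clear. For sufficiency, apply Proposition 6 to $K=M\cap\mathcal S$.

**(5).** If $B$ is interpolating, every $g\in L(B)$ has $\eta(g)\ge\eta(B)>0$. Necessity follows from Lemma 1(c).

Conversely, let $K=M\cap\mathcal S$ and take $g\in K$ with $\eta(g)>0$. Choose an infinite set $\mathcal N$ along which $T^ng$ converges, say to $g_*$. Let $B_0$ be given by Proposition 6 for $K$ and $\mathcal N$, and put
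$$f=(1-s)g+sB_0\in\mathcal S,\qquad 0<s<1/2.$$
Then $(1-s)g_*+sK\subset L(f)\subset M$. Since $0\in K$, it follows that $[L(f)]=M$.

For small $s$ we have $\eta(f)\ge(1-s)\eta(g)-2s>0$. Lemma 1(c) and Proposition 3(b) then give an interpolating $B\sim f$. If $1\in M$, take $g=1$. Then $1-2s\le|f|\le1$, and we obtain $\delta(B)\ge(1-2s)^{27}$. ∎

## 6. Model spaces

Here $p=2$, and $S^*f=(f-f(0))/z$ is the backward shift. From $\mathcal K_\Theta=H^2\cap\Theta\,\overline{zH^2}$ we get two facts:

- an inner function $u$ lies in $\mathcal K_\Theta$ if and only if $zu$ divides $\Theta$;
- $T\mathcal K_{z\theta}=\mathcal K_{z\,T\theta}$, so $\mathcal K_{z\theta}$ is invariant if and only if $\theta$ is an eigenfunction (compare [12]).

No novelty is claimed for the next lemma; a proof is included for completeness.

**Lemma 7.** *The inner divisors of $\theta$ span $\mathcal K_{z\theta}$.*

*Proof.* Let $Y\subset\mathcal K_{z\theta}$ be their closed span. It suffices to show that $S^*u\in Y$ for each divisor $u$. Indeed, $Y$ is then a model space containing $\theta$, by Beurling's theorem, so it contains $\mathcal K_{z\theta}$. By norm approximation we may assume that $u$ is nonconstant and has finitely many zeros.

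Fix $0<\epsilon<1$ and write $u=u_1\cdots u_r$. We take each $u_j$ to be either a Blaschke product of degree one, or a singular inner function whose measure has mass $0<t_j\le\epsilon$ and lies on an arc of length at most $\epsilon$. With $w_j=u_1\cdots u_{j-1}$, telescoping gives
$$S^*u=\sum_jc_jw_jS^*u_j,\qquad c_j=\prod_{i>j}u_i(0).$$
The spaces $w_j\mathcal K_{u_j}$ are mutually orthogonal. Both $S^*u_j$ and $e_j=1-\overline{u_j(0)}u_j$ lie in $\mathcal K_{u_j}$ and have squared norm $q_j=1-|u_j(0)|^2$. Their inner product is $u_j'(0)$, and $w_je_j\in Y$. Hence
$$\operatorname{dist}(S^*u,Y)^2\le\sum_j\Big(q_j-\frac{|u_j'(0)|^2}{q_j}\Big)\le2\sum_j\big(q_j-|u_j'(0)|\big).$$
Factors of degree one contribute zero. For singular factors, $q_j\le2t_j$ and $|u_j'(0)|\ge2t_j(1-\epsilon)^2$. So the right side is at most $8\epsilon\sum t_j$, and $\sum t_j$ depends only on $u$. Let $\epsilon\to0$. ∎

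*Proof of Corollary C.* The first assertion follows from Theorem A(1), the two facts above and Lemma 7. The last follows from Theorem A(5), since $1\in\mathcal K_{z\theta}$.

Let $b$ be the Blaschke product with a simple zero at each zero of $\theta$. Every interpolating divisor of $\theta$ divides $b$. If such divisors span $\mathcal K_{z\theta}$, then $\mathcal K_{z\theta}\subset\mathcal K_{zb}$, so $\theta$ is a unimodular multiple of $b$. The converse is in [7]. ∎

**Example.** The dichotomy of [7] fails already for products of two thin factors, and for products with $\delta(B)$ arbitrarily close to $1$.

Take $w\in\mathbb D$ outside the two-sided orbit of $0$, and put
$$u=z\,\frac{w-z}{1-\bar wz},\qquad M=[\{T^nu:n\in\mathbb Z\}].$$
Then $\delta(u)=|w|$, which can be as close to $1$ as we wish, and Theorem A(2) and A(3) apply to $M$.

Orbits are Blaschke sequences [7, §3]. Let $c$ be the Blaschke product with zeros $\varphi_n(0)$ and $\varphi_n(w)$ for $n\ne0$. For every $\alpha$, the function $f=z(1+\alpha z)c$ is orthogonal to $T^nu$ for all $n\ne0$. Since $\langle z^2c,u\rangle=-(1-|w|^2)c(w)\ne0$, we can choose $\alpha$ so that $f\perp u$ as well.

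Then $f\perp M$, while $\langle f,z\rangle=c(0)\ne0$. So $M$ contains $u$ but not its divisor $z$. It is therefore neither $H^2$ nor a model space.

## 7. Proof of Theorem D

Identify $\mathbb D$ conformally with a strip $\Sigma=\{|\operatorname{Im}z|<\sigma\}$ so that $\varphi$ becomes $z\mapsto z+1$. Convergence to the attracting fixed point becomes $\operatorname{Re}z\to+\infty$.

**Lemma 8 (shadowing).** *Let $Q$ be the closed unit disc or a strip $\{-A\le\operatorname{Re}w\le0\}$. Let $g_n:\Sigma\to Q$, $n\ge0$, be holomorphic, with $g_n(z+1)-g_{n+1}(z)\to0$ locally uniformly. Then there is a holomorphic function $V$ on $\Sigma$ such that:*

- *$\operatorname{dist}(V(z),Q)$ is bounded, and tends to $0$ uniformly as $\operatorname{Re}z\to+\infty$;*
- *$V(x+n)-g_n(x)\to0$ for every real $x$.*

*Proof.* **Patching on the real line.** The $g_n$ have uniformly bounded real parts, so the $g_n'$ are uniformly bounded on each narrower strip. Define $U:\mathbb R\to Q$ by $U=g_0(0)$ on $(-\infty,0]$ and
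$$U(n+x)=(1-x)g_n(x)+xg_{n+1}(x-1)\qquad(n\ge0,\ 0\le x\le1).$$
Then $U$ is Lipschitz. Moreover $U(n+x)-g_n(x)\to0$ for every real $x$, and $|U(n+x)-g_n(x)|\le C|x|$.

**Smoothing.** For $t>0$, put
$$\kappa_t(z)=\frac{e^{-z^2/t^2}}{t\sqrt\pi},\qquad U_t(z)=\int_{\mathbb R}U(x)\kappa_t(z-x)\,dx.$$
The function $U_t$ is entire. Since $\int\kappa_t(z-x)\,dx=1$ for all complex $z$,
$$|U_t(x+iy)-U(x)|\le Ct\,e^{y^2/t^2}. \tag{4}$$
For $z\in\Sigma$, a shift of contour and the convexity of $Q$ give
$$\int g_n(x)\kappa_t(z-x)\,dx=\int g_n(z-x)\kappa_t(x)\,dx\in Q.$$
By dominated convergence, the difference between the left side and $U_t(z+n)$ tends to $0$ uniformly for $z\in\Sigma$ with $0\le\operatorname{Re}z\le1$. So for each fixed $t$,
$$\operatorname{dist}(U_t(z),Q)\to0\quad\text{uniformly as }\operatorname{Re}z\to+\infty\text{ in }\Sigma. \tag{5}$$

**Letting $t$ decrease.** Put $V_k=U_{2^{-k}}$ and $G_k=V_{k+1}-V_k$. By (4), each $G_k$ is bounded on $\Sigma$. We choose successively real numbers $x_k$, with $x_{k+1}>x_k+1$, and functions
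$$P_k(z)=\big(1+e^{-(z-c_k)/s_k}\big)^{-1}.$$
At stage $k$, first take $x_k$ so large that, for $\operatorname{Re}z\ge x_k$, each of
$$\operatorname{dist}(V_k,Q),\qquad\operatorname{dist}(V_{k+1},Q),\qquad\sum_{j<k}|(1-P_j)G_j|$$
is at most $2^{-k}$. This is possible by (5). Next take $s_k$ so large that, for every real $c_k$, the function $P_k$ is holomorphic on $\Sigma$ and
$$|P_k(z)-P_k(\operatorname{Re}z)|\,\sup_\Sigma|G_k|\le2^{-k}.$$
Finally take $c_k$ so large that $|P_kG_k|\le2^{-k}$ for $\operatorname{Re}z\le x_k$.

The series $V=V_1+\sum_kP_kG_k$ converges locally uniformly. For $\operatorname{Re}z\le x_1$ we have $|V-V_1|\le1$. For $x_k\le\operatorname{Re}z\le x_{k+1}$, with $\lambda=P_k(\operatorname{Re}z)\in[0,1]$,
$$|V-(1-\lambda)V_k-\lambda V_{k+1}|\le3\cdot2^{-k}.$$
Together with (4) and the convexity of $Q$, this gives the first assertion. With (4) for $y=0$, it also gives $V(x)-U(x)\to0$ as $x\to+\infty$, and hence the second. ∎

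*Proof of Theorem D.* **Necessity.** Let $K=L(B)$, and choose $g_n\in K$ nearest to $T^nB$. Then $d(g_n,T^nB)\to0$. Since $T$ is uniformly continuous on $\mathcal S$,
$$d(Tg_n,g_{n+1})\to0,\quad\text{and every point of $K$ is a subsequential limit of }(g_n). \tag{6}$$
This implies chain transitivity. If $B$ is interpolating, then $\eta(g)\ge\eta(B)>0$ for all $g\in K$.

**Sufficiency.** Let $K$ be nonempty, compact, invariant and chain transitive. Concatenating finer and finer chains through finer and finer finite nets of $K$ gives a sequence $g_n\in K$ satisfying (6).

Apply Lemma 8 with $Q=\overline{\mathbb D}$. The function $V$ is bounded, so $T^nV-g_n\to0$ locally uniformly by Vitali's theorem. Thus $L(V)=K$. Proposition 3(a) gives a Blaschke product $B_0\sim V$, and $L(B_0)=K$.

**The interpolating case.** Suppose also that $\eta_0=\inf_K\eta>0$. Let $b$ be the subproduct of $B_0$ formed from the zeros at which $DB_0\ge\eta_0/2$. Then $\delta(b)\ge\eta_0/2$. Put $F=B_0/b$.

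Let $\Phi\in L(F)$. Along a suitable subsequence,
$$T^nF\to\Phi,\qquad T^nb\to\beta,\qquad T^nB_0\to g=\beta\Phi\in K.$$
Any zero $w$ of $g$ is simple, with $Dg(w)\ge\eta_0$. By Hurwitz's theorem it is a limit of zeros $w_n$ of $T^nB_0$, and $D(T^nB_0)(w_n)\ge\eta_0/2$ eventually. These $w_n$ are zeros of $T^nb$. So $\beta(w)=0$, and therefore $\Phi(w)\ne0$.

Thus $\Phi$ has no zeros. By Lemma 1(b), there is $A>0$ such that $e^{-A}\le|\Phi|\le1$ for every $\Phi\in L(F)$.

Choose $\Phi_n\in L(F)$ nearest to $T^nF$. As in (6), $T\Phi_n/\Phi_{n+1}\to1$ locally uniformly. In the strip, choose logarithms $\ell_n$ of $\Phi_n$ successively so that $|\operatorname{Im}(\ell_n(1)-\ell_{n+1}(0))|\le\pi$. Then $T\ell_n-\ell_{n+1}\to0$ locally uniformly.

Apply Lemma 8 to $(\ell_n)$ with $Q=\{-A\le\operatorname{Re}w\le0\}$, and let $V$ be the resulting function. Then $e^V$ is invertible in $H^\infty$, and $\limsup|e^V|\le1$ at the attracting fixed point. By Vitali's theorem, $e^V\sim F$. Proposition 3(b) now gives an interpolating Blaschke product $B\sim be^V\sim B_0$. Hence $L(B)=K$. ∎
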